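# The Distortion of Matching and Group Formation on General Graphs

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider $n$ agents who sit at the vertices of a graph, rank their neighbors, and are to be placed in disjoint cliques of size $k$. We ask how many value queries per agent are needed to approximate the optimal social welfare within $1+\varepsilon$. For every fixed $\varepsilon$ and $k$, known techniques give $O(\log^2 n)$, while the known lower bound is $\Omega(\log n)$. We close this gap and find that the answer depends on $k$.

For $k=2$, which is general graph matching, we give a deterministic algorithm that uses $O((\log n+\log^2(1/\varepsilon))/\varepsilon)$ queries per agent. We also give a polynomial-time one that uses $O(\log n\cdot\log(2/\varepsilon)/\varepsilon)$. Together with our lower bound, this makes the query complexity $\Theta(\log n/\varepsilon)$ for all $\varepsilon\ge 2^{-\sqrt{\log n}}$. For every fixed $k\ge3$ and $n^{-1/2}\le\varepsilon\le1/18$, we show that it is $\Theta(\log^2 n/\varepsilon)$. Both lower bounds hold for randomized algorithms.

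## 1 Introduction

An algorithm that sees only rankings cannot tell a strong preference from a weak one. The resulting loss of welfare is measured by its *distortion* [Procaccia and Rosenschein, 2006]. Amanatidis et al. [2021] proposed to supplement the rankings with a few *value queries*, and to study how the distortion falls as the number of queries grows.

Amanatidis et al. [2022] brought this question to problems on graphs, including one-sided matching, two-sided matching, general graph matching and clustering. They obtained constant distortion with $O(\log^2 n)$ queries per agent, by running one binary search for each of logarithmically many value thresholds. With denser thresholds, the same method gives distortion $1+\varepsilon$.

Very recently, Amanatidis et al. [2026] showed that $\Theta(\log n)$ queries are necessary and sufficient for constant distortion in one-sided matching. Their matching algorithm is greedy, and its guarantee does not go below $2$. When both endpoints of an edge have preferences and the graph is arbitrary, the cost of a nearly optimal outcome has remained between $\log n$ and $\log^2 n$.

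Such a gap has been closed in one two-sided setting. When only *stable* matchings are allowed, Filos-Ratsikas and Kalantzis [2026] proved that distortion $1+\varepsilon$ takes $\Theta(\log(1+n\varepsilon)/\varepsilon)$ queries per agent. Their argument depends on stability in an essential way, which leads to our question.

**Question 1.** *How many queries per agent are needed for distortion $1+\varepsilon$ when agents on an arbitrary graph are to be placed in pairs, or in larger groups?*

### 1.1 Our Contributions

**Warm-up: what known techniques give.** In Section 3 we record two consequences of earlier methods. For any fixed group size, $O(\log^2n/\varepsilon)$ queries per agent suffice when $\varepsilon\ge n^{-1/2}$. For matching, $O(\log n)$ queries give coarse upper bounds on all the edge weights.

**Pairs.** Our main result removes a logarithmic factor for general graph matching, and with it for the bipartite special cases.

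**Informal Theorem 1.** *For general graph matching and $2^{-\sqrt{\log n}}\le\varepsilon\le1$, distortion $1+\varepsilon$ takes $\Theta(\log n/\varepsilon)$ queries per agent. An additional factor of $O(\log(2/\varepsilon))$ suffices for a polynomial-time algorithm.*

For fixed $\varepsilon$, the polynomial-time algorithm is therefore already asymptotically optimal. The algorithm with the optimal dependence on $\varepsilon$ takes exponential time. For $\varepsilon$ below $2^{-\sqrt{\log n}}$ our bounds do not match.

**Larger groups.** The saving disappears as soon as groups have three members.

**Informal Theorem 2.** *For groups of any fixed size $k\ge3$ and $n^{-1/2}\le\varepsilon\le 1/18$, distortion $1+\varepsilon$ takes $\Theta(\log^2n/\varepsilon)$ queries per agent.*

The lower bounds in both theorems allow randomization, and they hold even for the average number of queries over the agents.

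### 1.2 Our Techniques

We build on the central idea of Filos-Ratsikas and Kalantzis [2026]. In stable matching, the agents' values for their best stable partners sum to at most twice the optimum. Each agent can thus afford an *additive* error of $\varepsilon$ times that value. Hence $O(1/\varepsilon)$ equally spaced thresholds suffice, and one recursive search locates them all. Without stability there is no such bound, since $n$ agents may all value the same neighbor at the optimal welfare.

**The upper bound.** We first assign *caps* to the vertices, of total size $O(\mathrm{OPT})$, so that each edge weighs at most the cap of one endpoint, its *head*. Additive thresholds then reveal the heads' values. The other endpoints become buyers in an assignment market whose goods are the heads.

An agent may be both a buyer and a good, and we cannot know in advance which role it should play. We therefore approximate the optimum of the market for *every subset of goods at once*. This is enough to solve the non-bipartite problem, and the proof needs no odd-set constraints.

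Buyers enter the market one at a time, and each has a *gain* $g_i$ at the current prices. The gains sum to $O(\mathrm{OPT})$, so they can play the role of the best stable partner. Goods with cap below $g_i$ are handled by additive thresholds. Goods with cap above $g_i/\varepsilon$ are too expensive to matter. Only $\log(1/\varepsilon)$ caps lie in between, and treating them one by one gives the polynomial-time algorithm.

To reach the tight bound, we change the recursive search in two ways. It splits each interval at a weighted median, with weights that come from the possible final prices. It also abandons an interval once its depth is large relative to the drop in value across it.

**The lower bound.** Filos-Ratsikas and Kalantzis hide a profitable outcome at the transition point of two agents who rank their options in opposite orders. A group of three can contain both of these agents together with the option they share. Many such pairs of agents can then compete for the same options at logarithmically many scales, and each scale needs its own binary searches.

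### 1.3 Further Related Work and Discussion

See Anshelevich et al. [2021] for a survey of distortion. Tradeoffs with a constant number of queries are studied by Amanatidis et al. [2024] and Ebadian and Shah [2025]. For voting, Caragiannis and Fehrs [2024] proved a logarithmic lower bound, which Amanatidis et al. [2026] matched with distortion $1+\varepsilon$ for fixed $\varepsilon$. Treating matchings as alternatives in that result gives only $O(n\log n)$ queries per agent.

We borrow three things from Amanatidis et al. [2026]:

- Our caps come from their greedy matching procedure.
- Our block construction refines theirs, which follows Amanatidis et al. [2022].
- Their voting algorithm already steers searches by weights and a potential function. Our weights are on price vectors, and the analysis is that of multiplicative weights [Littlestone and Warmuth, 1994].

Charging each arrival its marginal gain is familiar from online allocation [Feldman et al., 2009]. The fact that only $O(\log(1/\varepsilon))$ weight scales interact is also used in fast matching algorithms [Duan and Pettie, 2014; Bernstein et al., 2025].

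## 2 Preliminaries

An instance is an undirected graph on $n$ agents. Agent $i$ has a value $v_i(j)\ge0$ for each neighbor $j$, and a strict ranking of its neighbors along which these values are non-increasing. We assume no normalization. Logarithms are in base $2$.

**Definition 2.1 (Packing).** A *$k$-packing* is a collection of vertex-disjoint $k$-cliques, called *groups*. Its *welfare* is the sum of $v_i(j)$ over all ordered pairs of distinct agents in a common group. The maximum welfare is denoted by $\mathrm{OPT}$.

For $k=2$ this is *general graph matching*, with edge weights $w_{ij}=v_i(j)+v_j(i)$. Two-sided matching is the bipartite case. One-sided matching is the bipartite case in which one side has only zero values.

### 2.1 Algorithms and Distortion

An algorithm sees the graph and the rankings. It may adaptively make *queries*, each of which returns one value $v_i(j)$ and is charged to agent $i$. It has distortion at most $1+\varepsilon$ if, on every instance, $\mathrm{OPT}$ is at most $1+\varepsilon$ times the expected welfare of its output.

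Given $\varepsilon\in(0,1]$, our algorithms use the accuracy $\delta=2^{-\kappa}$, the largest power of two that is at most $\varepsilon/320$. It suffices to obtain welfare $(1-160\delta)\mathrm{OPT}$, because $1/(1-\varepsilon/2)\le1+\varepsilon$.

The *revealed value* $\tilde v_i(j)$ is the largest answer that $i$ has given for $j$ or for a neighbor ranked below $j$. It is $0$ if there is no such answer. Clearly $\tilde v_i(j)\le v_i(j)$.

**Lemma 2.1 (Additive thresholds; cf. Filos-Ratsikas and Kalantzis, 2026).** *Let $S$ be a known set of neighbors that agent $i$ values at most $x$. With $O(\log n/\delta)$ queries we can ensure that $v_i(j)\le\tilde v_i(j)+\delta x$ for all $j\in S$.*

*Proof.* For each of the $1/\delta$ positive multiples of $\delta x$ up to $x$, use binary search to find and query the last member of $S$ whose value reaches it, if there is one. ∎

### 2.2 The Structure of Assignment Markets

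An *assignment market* has buyers, goods, and a worth $z_{ij}\ge0$ for each buyer $i$ and good $j$. For a set $I$ of buyers and a set $J$ of goods, let $W(I,J)$ be the maximum total worth of a matching between them. The *marginal price* of $j\in J$ is
$$\pi_j(I,J)=W(I,J)-W(I,J\setminus\{j\}).$$
It lies between $0$ and $\max_i z_{ij}$. We use two classical facts.

**Theorem 2.1 (Shapley, 1962).** *If $I\subseteq I'$ and $j\in J'\subseteq J$, then $\pi_j(I,J)\le\pi_j(I',J')$.*

**Theorem 2.2 (Demange, 1982; Leonard, 1983).** *Let $\pi_j=\pi_j(I,J)$ and $u_i=\max\{0,\max_{j\in J}(z_{ij}-\pi_j)\}$. Then $\sum_{i\in I}u_i+\sum_{j\in J}\pi_j=W(I,J)$.*

## 3 Warm-up: What Known Techniques Give

We begin with the method of Amanatidis et al. [2022], run with dense thresholds.

**Proposition 3.1.** *For every fixed $k$, there is a deterministic algorithm for $k$-packing with distortion at most $1+\varepsilon$ that makes $O(\log(n/\varepsilon)\log n/\varepsilon)$ queries per agent.*

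*Proof.* Delete the edges that lie in no $k$-clique, and query every agent for its favorite remaining neighbor. The largest answer $V$ is at most $\mathrm{OPT}$. If $V=0$, any output is optimal.

Otherwise, run a binary search for each threshold $V(1+\delta)^{-t}$, $t=0,1,\dots$, up to the first one below $\delta V/(kn)$. Afterwards $v_i(j)\le(1+\delta)\tilde v_i(j)+\delta V/(kn)$ on every remaining edge. A packing involves at most $kn$ ordered pairs. So a packing that is optimal for $\tilde v$ has welfare at least $(1-\delta)\mathrm{OPT}/(1+\delta)$. ∎

Next we run the greedy procedure of Amanatidis et al. [2026] on a general graph, and keep the upper bounds that it certifies.

**Lemma 3.1 (Caps).** *Let $k=2$. With $O(\log n)$ queries per agent, we can either detect that $\mathrm{OPT}=0$ or compute numbers $y_i>0$ such that:*

1. *$w_{ij}\le\max\{y_i,y_j\}$ for every edge;*
2. *$\sum_iy_i\le10\,\mathrm{OPT}$;*
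3. *the $y_i$ take $O(\log n)$ distinct values, and all their ratios are powers of two.*

*Proof.* Query every agent for its favorite neighbor. Let $V\le\mathrm{OPT}$ be the largest answer, and assume $V>0$. For $t=0,\dots,\lceil\log n\rceil$, let $\tau_t=V2^{-t}$ and make one pass over the agents. If agent $i$ is unmatched and has an unmatched neighbor, query $i$ for its favorite such neighbor $j$. If $v_i(j)\ge\tau_t$, match them and set $y_i=y_j=4\tau_t$. Agents that are never matched receive twice the last threshold, which is at most $2V/n$.

Every edge weighs at most $2V$. If both endpoints of an edge are unmatched after pass $t$, then each values the other below $\tau_t$, so the edge weighs less than $2\tau_t=4\tau_{t+1}$. This gives the first property.

The caps of a matched pair sum to at most $8$ times the weight of its edge. Hence $\sum_iy_i\le8\,\mathrm{OPT}+2V$, which gives the second property. The third is immediate. ∎

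## 4 Tight Tradeoffs for Pairs and for Larger Groups

### 4.1 Impossibility Results

One family of instances yields both lower bounds.

**Theorem 4.1.** *Fix $k\ge2$, let $n$ be sufficiently large, and let $n^{-1/2}\le\varepsilon\le1$. Consider any randomized algorithm for $k$-packing with distortion at most $1+\varepsilon$. On some instance, its expected total number of queries is*

- *$\Omega(n\log n/\varepsilon)$, if $k=2$;*
- *$\Omega(n\log^2n/\varepsilon)$, if $k\ge3$ and $\varepsilon\le1/18$.*

*Proof.* Let $h=\lfloor n/k\rfloor$, $D=\lceil n^{1/4}\rceil$ and $\alpha=18\varepsilon$.

**The graph.** Starting from $S_0=0$, define $s_t=D+\lfloor\alpha S_{t-1}\rfloor$ and $S_t=S_{t-1}+s_t$. Let $T$ be the largest index with $S_T\le h/2$. By induction, $S_t\le D((1+\alpha)^t-1)/\alpha$. Therefore
$$T+1>\frac{\ln(1+\alpha h/(2D))}{\alpha},\qquad\text{and so}\qquad T=\Omega(\log n/\varepsilon).$$

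The graph has $h$ disjoint $(k-1)$-cliques, called *teams*. It also has $S_T$ *options*, divided into *blocks* of sizes $s_1,\dots,s_T$. Every option is adjacent to every team member. There are no other edges, and leftover vertices are isolated. Thus a group consists of one team and one option.

**The values.** For $0\le t\le T$, let $b_t=\sum_{r=t+1}^{T}1/s_r$. Since $s_r\ge\alpha S_{r-1}$,
$$b_{t-1}-b_t=\frac1{s_t}\qquad\text{and}\qquad\sum_{t=1}^Ts_tb_t=\sum_{r=1}^T\frac{S_{r-1}}{s_r}\le\frac T\alpha.\tag{1}$$

A *cell* is a team together with a block. A cell in block $t$ is *lucky* with probability $s_t/h$, and it has a uniformly random *pivot* among the options of that block. All these choices are independent. In block $t$, we call the value $b_{t-1}$ *high* and the value $b_t$ *low*.

Each team has one *active* member if $k=2$, and two if $k\ge3$. Active members rank the blocks in the order $1,\dots,T$, followed by their teammates. They value the options as follows.

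- If $k=2$, the active member has the high value throughout a block when the cell is lucky. Otherwise it has the low value throughout.
- If $k\ge3$, the first active member ranks each block from left to right, and the second from right to left. The first has the high value at the pivot and to its left. The second has the high value to the right of the pivot, and also at the pivot when the cell is lucky. Their other values in the block are low.

All remaining values are zero. The rankings do not depend on the random choices, and the values are always consistent with them.

A group whose option lies in block $t$ has a *base* welfare of $b_t$ if $k=2$, and of $b_{t-1}+b_t$ if $k\ge3$. It earns an additional *bonus* of $1/s_t$ exactly when its cell is lucky and, for $k\ge3$, its option is the pivot.

Let $B$ be the base welfare summed over all options. By (1), $B\le T/\alpha$ if $k=2$. If $k\ge3$, then $\alpha\le1$ and $B\le2T/\alpha+T\le3T/\alpha$. In both cases $\varepsilon B\le T/6$.

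**The optimum.** Process the blocks in order. Give each option to an unused team whose cell is lucky and has that option as its pivot, if such a team exists. Within a block, no team qualifies for two options.

At least $h/2$ teams are unused when a block is reached, and each qualifies for a given option independently with probability $1/h$. So the option earns its bonus with probability at least $1-e^{-1/2}>1/3$. At the end, give the remaining options to unused teams. This shows that $\mathbb E[\mathrm{OPT}]\ge B+T/3$.

Let $\beta$ be the expected total bonus of the algorithm. Its expected welfare is at most $B+\beta$, so $B+T/3\le(1+\varepsilon)(B+\beta)$. It follows that
$$\beta\ge T/12.\tag{2}$$

**The algorithm's bonus.** A query *belongs* to a cell if it asks an active member of that team about an option in that block. For $k=2$, a cell is *exposed* if some query belongs to it. For $k\ge3$, it is exposed if some query that belongs to it asks about its pivot. Let $X$ be the number of exposed cells.

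Until a cell is exposed, no answer depends on whether it is lucky. Hence the event "the cell is exposed, or the output gives its team an option in its block" is independent of the cell being lucky. The cell yields a bonus only if this event occurs and it is lucky. Its expected bonus is therefore at most $(s_t/h)(1/s_t)=1/h$ times the probability of the event.

The output has at most $S_T\le h/2$ groups. Summing over the cells gives $\beta\le\mathbb E[X]/h+1/2$. With (2), we obtain
$$\mathbb E[X]\ge h\,(T/12-1/2).\tag{3}$$

Let $Q$ be the expected total number of queries. For $k=2$ we have $Q\ge\mathbb E[X]$, and the claim follows from (3).

For $k\ge3$, let $a=\lfloor\frac12\log D\rfloor$. Fix a cell, the algorithm's random bits, and the random choices of all other cells. The answer to a query of this cell that misses the pivot depends only on which side of the pivot it falls. So, up to exposure, the first $a$ queries of the cell lie in a fixed set of fewer than $2^a$ options. They expose it with probability at most $2^a/D\le D^{-1/2}$.

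In expectation, at most $Q/(a+1)\le2Q/\log D$ cells receive more than $a$ queries. Hence
$$\mathbb E[X]\le hTD^{-1/2}+2Q/\log D.$$
For large $n$, this and (3) give $Q=\Omega(hT\log D)=\Omega(n\log^2n/\varepsilon)$. ∎

Proposition 3.1 matches the second bound, which proves Informal Theorem 2. From now on, $k=2$ and $\mathrm{OPT}>0$.

### 4.2 From Graphs to Markets

Compute the caps of Lemma 3.1. For each edge, call the endpoint with the larger cap its *head* and the other its *tail*, breaking ties by index.

An agent $j$ values the tail of each edge that it heads at most $y_j$. Applying Lemma 2.1 once per agent, we obtain, for every edge with tail $i$ and head $j$, a known number $o_{ij}\ge0$ with
$$o_{ij}\le v_j(i)\le o_{ij}+\delta y_j.$$

**The market.** Every agent is a buyer. Every agent $j$ also supplies two goods, a *copy* $j$ and a *private good* $j^\circ$, both with cap $y_j$. The *admissible* pairs are the following.

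- If $i$ is the tail and $j$ the head of an edge, then buyer $i$ may take the copy $j$, with worth $z_{ij}=v_i(j)+o_{ij}$.
- Buyer $i$ may take $i^\circ$, with worth $y_i$. For uniform notation, $i$ ranks $i^\circ$ last, $v_i(i^\circ)=0$ is known, and $o_{ii^\circ}=y_i$.

All other pairs have worth zero and are omitted from matchings.

Let $\Gamma$ be the set of goods, $x_j$ the cap of good $j$, and $\Gamma_x$ the set of goods with cap $x$. Writing $Y$ for the total cap, we have
$$z_{ij}\le x_j\qquad\text{and}\qquad Y=\sum_{j\in\Gamma}x_j\le20\,\mathrm{OPT}.$$
We abbreviate $W(\{1,\dots,n\},J)$ to $W(J)$.

**Definition 4.1 (Sketch).** A *sketch with error $\eta$* is a table of worths $0\le\tilde z\le z$ whose optimum $\widetilde W$ satisfies $\widetilde W(J)\ge W(J)-\eta Y$ for *every* $J\subseteq\Gamma$.

**Lemma 4.1.** *Given a sketch with error $\eta$, weigh each edge of the graph by $\tilde z_{ij}$, where $i$ is its tail and $j$ its head. A maximum-weight matching for these weights has welfare at least $(1-20(\eta+\delta))\mathrm{OPT}$.*

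*Proof.* Let $H$ be the set of heads of an optimal matching of the graph. Let $J$ consist of the copies and the private goods of the agents in $H$. Give each tail of that matching its head, and give each head its own private good. This shows that
$$W(J)\ge\mathrm{OPT}-\delta Y+\sum_{j\in H}y_j.$$

Let $\nu$ be an assignment of goods in $J$ that attains $\widetilde W(J)$. For each $j\in H$, delete at most one pair from $\nu$. If buyer $j$ holds $j^\circ$ in $\nu$, delete that pair. Otherwise, delete the pair containing the copy $j$, if there is one. Either deletion costs at most $y_j$, so the remaining pairs have total $\tilde z$-worth at least $\mathrm{OPT}-(\eta+\delta)Y$.

No private good remains, so the remaining pairs are edges of the graph. Each agent appears at most once as a tail and at most once as a head. If $j$ appears as a head, then buyer $j$ held $j^\circ$ in $\nu$, so $j$ does not appear as a tail. The remaining pairs thus form a matching.

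Since $\tilde z_{ij}\le w_{ij}$ and $Y\le20\,\mathrm{OPT}$, the lemma follows. ∎

It now suffices to compute a sketch with error at most $7\delta$.

### 4.3 A Polynomial-Time Algorithm

At given prices, a buyer needs to consider only a few goods of each cap. Let $\Gamma_x(i)$ be the set of goods in $\Gamma_x$ that are admissible for buyer $i$.

**Definition 4.2 (Critical goods).** Let $p\in[0,x]^{\Gamma_x}$. For each integer $r$ with $|r|\le1/\delta$, take the good that $i$ ranks highest in
$$\{j\in\Gamma_x(i):\ p_j-o_{ij}\le r\delta x\},$$
provided that this set is nonempty. These are the *critical goods* of $i$ at $p$, and we denote their set by $C_i^x(p)$.

There are at most $3/\delta$ critical goods, and identifying them takes no queries.

**Lemma 4.2.** *For every $j\in\Gamma_x(i)$, there is a good $c\in C_i^x(p)$ with $z_{ij}-p_j\le z_{ic}-p_c+\delta x$.*

*Proof.* The number $p_j-o_{ij}$ lies in $[-x,x]$. Round it up to a multiple $r\delta x$, and let $c$ be the critical good for this $r$. Then $v_i(c)\ge v_i(j)$ and $p_c-o_{ic}\le p_j-o_{ij}+\delta x$. ∎

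> **Algorithm 1: Market-Sketch**
>
> Construct the market of Section 4.2. For $i=1,\dots,n$:
>
> 1. For each good $j$, let $p^i_j=\pi_j(\{1,\dots,i-1\},\Gamma)$, computed from the rows of $\tilde z$ fixed so far.
> 2. For every cap $x$, query $i$ for all goods in $C_i^x(p^i)$. Let the *gain* $g_i$ be the largest $z_{ic}-p_c^i$ among all these goods, or $0$ if that is negative.
> 3. Apply Lemma 2.1, with bound $g_i$, to the admissible goods of cap at most $g_i$.
> 4. For each cap $x$ with $g_i<x<g_i/\delta$, apply Lemma 2.1, with bound $x$, to $\Gamma_x(i)$.
> 5. Fix $\tilde z_{ij}=\tilde v_i(j)+o_{ij}$ for all admissible $j$, and $\tilde z_{ij}=0$ for all other $j$.
>
> Return the matching of Lemma 4.1.

The next lemma does not depend on which queries are made in Step 4.

**Lemma 4.3.** *The gains satisfy $\sum_ig_i\le Y$. Moreover, fix $J\subseteq\Gamma$, and let $\pi$ and $u$ be given by Theorem 2.2 for the worths $\tilde z$, all the buyers, and the goods $J$. Then every admissible pair $(i,j)$ with $j\in J$ and $x_j\notin(g_i,g_i/\delta)$ satisfies*
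$$z_{ij}\le u_i+\pi_j+\delta g_i+2\delta x_j.$$

*Proof.* If $g_i>0$, it is attained by a queried good $c$, for which $\tilde z_{ic}=z_{ic}$. Give $c$ to buyer $i$, and assign the other goods optimally among the earlier buyers. This shows that adding buyer $i$ raises the optimum under $\tilde z$ by at least $z_{ic}-p_c^i=g_i$. Summing over $i$ gives $\sum_ig_i\le\widetilde W(\Gamma)\le Y$.

If $x_j\le g_i$, then Step 3 gives $z_{ij}\le\tilde z_{ij}+\delta g_i\le u_i+\pi_j+\delta g_i$.

If $x_j\ge g_i/\delta$, then Lemma 4.2 gives $z_{ij}\le p_j^i+g_i+\delta x_j\le p^i_j+2\delta x_j$. By Theorem 2.1, $p_j^i\le\pi_j$. ∎

**Theorem 4.2.** *For every $\varepsilon\in(0,1]$, Market-Sketch runs in polynomial time, has distortion at most $1+\varepsilon$, and makes $O(\log n\cdot\log(2/\varepsilon)/\varepsilon)$ queries per agent.*

*Proof.* Fix $J$, $\pi$ and $u$ as in Lemma 4.3. If $g_i<x_j<g_i/\delta$, then Step 4 gives $z_{ij}\le\tilde z_{ij}+\delta x_j$. So the inequality of Lemma 4.3 holds for all admissible pairs with $j\in J$.

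Sum it over an assignment that attains $W(J)$. By Theorem 2.2, we get $W(J)\le\widetilde W(J)+3\delta Y$. Thus $\tilde z$ is a sketch with error $3\delta$, and Lemma 4.1 bounds the distortion.

Constructing the market takes $O(\log n/\delta)$ queries per agent, and so does Step 3. Step 2 takes at most $3/\delta$ queries for each of the $O(\log n)$ caps. Step 4 concerns at most $\kappa$ caps and takes $O(\log n/\delta)$ queries for each. The computation consists of polynomially many maximum-weight matching problems. ∎

### 4.4 The Optimal Dependence on $\varepsilon$

Only Step 4 exceeds $O(\log n/\varepsilon)$ queries. It learns every value in $\Gamma_x(i)$, although only the goods that are critical at the final prices matter. Those prices depend on $J$, so we keep track of all possibilities.

A *scenario* for cap $x$ is a vector $q\in\{0,\delta x,2\delta x,\dots,x\}^{\Gamma_x}$. Every scenario has a weight $\omega_x(q)$, which starts at $1$ and is carried from one buyer to the next. The algorithm **Market-Sketch-Weighted** is Algorithm 1, with each application of Lemma 2.1 in Step 4 replaced by the following subroutine.

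> **Subroutine 2: Weighted-Search$(i,x)$**
>
> List $\Gamma_x(i)$ as $c_1,\dots,c_s$ in the order of $i$'s ranking. Add artificial endpoints $c_0$ and $c_{s+1}$, with values $x$ and $0$.
>
> The *mass* of a good $c$ is the probability that $c\in C_i^x(q)$, when $q$ is drawn in proportion to $\omega_x$. The mass of an interval is the total mass of the goods strictly inside it.
>
> Call Search$(0,s+1,0)$, where Search$(L,R,d)$ does the following.
>
> 1. Compute the *drop* $\Delta=v_i(c_L)-v_i(c_R)$.
> 2. If $R=L+1$ or $\Delta\le\delta x$, stop.
> 3. If $d\ge5\kappa\Delta/(\delta x)$, mark the interval $(L,R)$ as *abandoned* and stop.
> 4. Choose $t$ with $L<t<R$ so that $(L,t)$ and $(t,R)$ each have at most half the mass of $(L,R)$. Query $c_t$. Call Search$(L,t,d+1)$ and Search$(t,R,d+1)$.
>
> For each scenario $q$, let $e_i^x(q)$ be the largest drop of an abandoned interval that has a good of $C_i^x(q)$ strictly inside it, or $0$ if there is none. Multiply $\omega_x(q)$ by $2^{\kappa e_i^x(q)/(\delta x)}$.

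Every good is either queried or strictly inside an interval at which the search stopped. In the second case, its revealed value falls short of its true value by at most the drop of that interval. Hence
$$z_{ic}\le\tilde z_{ic}+\delta x+e_i^x(q)\qquad\text{for every scenario }q\text{ and every }c\in C_i^x(q).\tag{4}$$

We first show that the cost of the subroutine does not depend on $n$.

**Lemma 4.4.** *Weighted-Search makes at most $6\kappa/\delta$ queries.*

*Proof.* The calls that make a query form a rooted tree. Its leaves are intervals with disjoint interiors, so their drops sum to at most $x$.

A leaf at depth $d$ with drop $\Delta$ did not stop, so $\Delta>\delta x$ and $d<5\kappa\Delta/(\delta x)$. The path from the root to this leaf therefore has $d+1\le6\kappa\Delta/(\delta x)$ nodes. These paths cover the tree, and summing over the leaves proves the claim. ∎

Next we bound the loss caused by abandoned intervals. Let $I_x$ be the set of buyers for which the subroutine is called with cap $x$.

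**Lemma 4.5.** *For every cap $x$ and every scenario $q$,*
$$\sum_{i\in I_x}e_i^x(q)\le2\delta x|\Gamma_x|+5\delta^3x|I_x|.$$

*Proof.* Consider one run of the subroutine. The total mass is at most $3/\delta$, so an interval at depth $d$ has mass at most $(3/\delta)2^{-d}$. This also bounds the probability that a random scenario has a critical good strictly inside the interval.

An abandoned interval has $\Delta>\delta x$ and $d\ge5\kappa\Delta/(\delta x)$. Its contribution to the expected multiplier of a random scenario is thus at most
$$\frac3\delta\,2^{-d}\,2^{\kappa\Delta/(\delta x)}\le\frac3\delta\,2^{-4\kappa\Delta/(\delta x)}\le3\delta^3.$$
The abandoned intervals have disjoint interiors, so there are fewer than $1/\delta$ of them. Hence each run multiplies the total weight by at most $1+3\delta^2$.

The initial total weight is $(1+1/\delta)^{|\Gamma_x|}\le2^{2\kappa|\Gamma_x|}$. The final weight of $q$ is at most the final total weight. Taking logarithms,
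$$\frac{\kappa}{\delta x}\sum_{i\in I_x}e_i^x(q)\le2\kappa|\Gamma_x|+|I_x|\log(1+3\delta^2)\le2\kappa|\Gamma_x|+5\delta^2|I_x|.$$
Multiplying by $\delta x/\kappa$ gives the lemma. ∎

**Theorem 4.3.** *For every $\varepsilon\in(0,1]$, Market-Sketch-Weighted has distortion at most $1+\varepsilon$ and makes*
$$O\!\left(\frac{\log n+\log^2(1/\varepsilon)}{\varepsilon}\right)$$
*queries per agent.*

*Proof.* By Lemma 4.4, Step 4 now takes at most $6\kappa^2/\delta$ queries per agent. All other steps take $O(\log n/\delta)$, as before.

For the distortion, fix $J$, $\pi$ and $u$ as in Lemma 4.3. For each cap $x$, define a scenario $q^x$ as follows. If $j\in\Gamma_x\cap J$, let $q_j^x$ be $\pi_j$ rounded up to a multiple of $\delta x$. If $j\in\Gamma_x\setminus J$, let $q_j^x=x$.

For every buyer $i$ and every $c\in\Gamma_x$, we have
$$\tilde z_{ic}-q_c^x\le u_i.\tag{5}$$
For $c\in J$, this holds because $q_c^x\ge\pi_c$. For $c\notin J$, it holds because $\tilde z_{ic}\le x$ and $u_i\ge0$.

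Consider an admissible pair $(i,j)$ with $j\in J$ whose cap $x=x_j$ satisfies $g_i<x<g_i/\delta$. Let $c$ be the critical good that Lemma 4.2 provides at the prices $q^x$. Using the rounding, Lemma 4.2, and then (4) and (5),
$$z_{ij}-\pi_j\le z_{ij}-q_j^x+\delta x\le z_{ic}-q_c^x+2\delta x\le u_i+3\delta x+e_i^x(q^x).$$
Lemma 4.3 covers all the other admissible pairs. Summing over an assignment that attains $W(J)$, and using Theorem 2.2 and $\sum_i g_i\le Y$, we get
$$W(J)\le\widetilde W(J)+4\delta Y+\sum_x\sum_{i\in I_x}e_i^x(q^x).$$

It remains to bound the last term. We have $\sum_xx|\Gamma_x|=Y$. The caps for which buyer $i$ lies in $I_x$ are below $g_i/\delta$, and their ratios are powers of two, so they sum to at most $2g_i/\delta$. Hence $\sum_xx|I_x|\le2Y/\delta$. By Lemma 4.5, the last term is at most $2\delta Y+10\delta^2Y\le3\delta Y$.

Thus $\tilde z$ is a sketch with error $7\delta$. By Lemma 4.1, the output has welfare at least $(1-160\delta)\mathrm{OPT}$. ∎

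When $\varepsilon\ge2^{-\sqrt{\log n}}$, we have $\log^2(1/\varepsilon)\le\log n$, so Theorem 4.3 matches Theorem 4.1. Together with Theorem 4.2, this proves Informal Theorem 1.

## 5 Conclusion and Future Work

For every sufficiently small fixed $\varepsilon$, distortion $1+\varepsilon$ on a general graph takes $\Theta(\log n)$ queries per agent for pairs, and $\Theta(\log^2n)$ for groups of any fixed larger size. The dependence on $\varepsilon$ is linear in $1/\varepsilon$ over the ranges stated above. We leave the following questions open.

**Very high accuracy.** For $n^{-1/2}\le\varepsilon<2^{-\sqrt{\log n}}$, our bounds for general graph matching differ by a factor of $O(\log^2(1/\varepsilon)/\log n)$. The sketch handles every subset of goods, which may be more than the problem requires.

**Running time.** Weighted-Search maintains exponentially many scenarios. We do not know whether its query bound can be achieved in polynomial time.

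**Short cycles.** In kidney exchange, agents are placed in short directed cycles and each values only its successor. Cycles of length two are covered by our upper bounds. Our lower bound for triples needs two agents to value the same option in one group, so it does not apply to longer cycles.

## Use of AI Tools

The results and the text of this paper were produced by an AI model.
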